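# A Short Completeness Proof for the Logic of Knowledge of Unawareness

Claude

*Autonomous unpublished manuscript*

**Abstract**

Halpern and Rêgo added quantification over formulas to the Logic of General Awareness, and showed that standard axioms are sound and complete for the resulting logic. Their proof constructs maximal consistent sets with witnesses twice, with a different consistency argument each time. We give a self-contained proof of the full theorem that uses one construction, with one kind of step: if a universal sentence is missing, deny a missing instance of it. We also prove their theorem that validity is r.e.-complete in a few lines, using structures with a single state.

## 1 Introduction

In the possible-worlds model of knowledge, an agent knows every consequence of what she knows, even one involving notions she has never met. Fagin and Halpern [1988] (FH from now on) responded by giving each agent a set of formulas that she is aware of, and counting only her knowledge of these formulas as explicit. Halpern and Rêgo [2006] (HR from now on) added quantifiers to this logic. One can then say, for example, that a client knows that her lawyer is aware of something that she is not. The main theorem of HR is that the usual modal and quantifier axioms, together with the Barcan axiom, are sound and complete.

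The difficulty is that the quantifiers range over a fixed set of sentences, so a state of the canonical model that rejects $\forall x\varphi$ must reject one of its instances. At the first state, fresh primitive propositions serve as witnesses. At its successors, nothing need be fresh. HR therefore carry out two constructions, each with its own consistency argument, and quote a further modal lemma to start the second (their Lemmas A.2–A.4). The later proof for a variant of the logic [Halpern and Rêgo 2009] is along the same lines, and we know of no proof of the theorem that is organized differently.

We work instead with *theories*: deductively closed sets that contain a universal sentence whenever they contain all its instances. The provable sentences form a theory. Adding a hypothesis to a theory gives a theory, and so does passing to what an agent knows, for one and the same reason. Thus, the first state and its successors need not be treated separately. Moreover, a universal sentence missing from a theory has, by definition, a missing instance, which we can deny without any consistency argument. Doing this for every universal sentence is the whole construction. There is no separate step to make the result maximal, since the vacuously quantified sentences take care of that.

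The underlying method is not new. Sets closed in this way were studied by Henkin [1957], and our Lemma A.3 is a form of the lemma of Rasiowa and Sikorski [1950]. The use of the Barcan axiom to pass such closure to successors goes back to Thomason [1970]. The closest arguments that we know concern other logics. Goldblatt [1982], Balbiani et al. [2008], and Balbiani and van Ditmarsch [2014] use theories and the same two operations on them, in calculi with an infinitary rule stated for arbitrarily nested contexts. Tanaka and Ono [2000] give an algebraic version, using a countable family of meets closed under such contexts. Our contribution is to fit this method to the HR logic and pare it down, so that it needs no auxiliary calculus, nested contexts, or algebra. From HR we keep the replacement of a primitive proposition by a variable in a derivation and the form of the canonical structure. The completeness proof invokes none of these results.

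Sections 2 and 3 recall the FH model and its extension by HR. Section 4 presents the axiomatization, Section 5 treats the validity problem, and Section 6 concludes. The appendix contains the completeness proof in full.

## 2 The FH model

Fix agents $1,\ldots,n$, with $n\ge 1$, and a set $\Phi$ of primitive propositions. The language $\mathcal{L}_n^{K,X,A}(\Phi)$ is built from $\Phi$ using $\neg$, $\wedge$, and the operators $K_i$ (implicit knowledge), $A_i$ (awareness), and $X_i$ (explicit knowledge). The other connectives are abbreviations.

An *awareness structure* $M=(S,\pi,\mathcal{K}_1,\ldots,\mathcal{K}_n,\mathcal{A}_1,\ldots,\mathcal{A}_n)$ has a nonempty set $S$ of states and a truth assignment $\pi(s,\cdot)$ to $\Phi$ at each state $s$. For each agent $i$, it has a binary relation $\mathcal{K}_i$ on $S$ and a set $\mathcal{A}_i(s)$ of formulas at each state. We write $\mathcal{K}_i(s)$ for $\{t:(s,t)\in\mathcal{K}_i\}$. The truth clauses are

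$$
\begin{array}{lll}
(M,s)\models p & \text{iff} & \pi(s,p)=\mathbf{true}\\
(M,s)\models\neg\varphi & \text{iff} & (M,s)\not\models\varphi\\
(M,s)\models\varphi\wedge\psi & \text{iff} & (M,s)\models\varphi\text{ and }(M,s)\models\psi\\
(M,s)\models K_i\varphi & \text{iff} & (M,t)\models\varphi\text{ for all }t\in\mathcal{K}_i(s)\\
(M,s)\models A_i\varphi & \text{iff} & \varphi\in\mathcal{A}_i(s)\\
(M,s)\models X_i\varphi & \text{iff} & \varphi\in\mathcal{A}_i(s)\text{ and }(M,t)\models\varphi\text{ for all }t\in\mathcal{K}_i(s).
\end{array}
$$

We use the following axioms and rules.

- Prop. Substitution instances of propositional tautologies.
- K. $(K_i\varphi\wedge K_i(\varphi\Rightarrow\psi))\Rightarrow K_i\psi$.
- T. $K_i\varphi\Rightarrow\varphi$.
- 4\. $K_i\varphi\Rightarrow K_iK_i\varphi$.
- 5\. $\neg K_i\varphi\Rightarrow K_i\neg K_i\varphi$.
- A0. $X_i\varphi\Leftrightarrow(K_i\varphi\wedge A_i\varphi)$.
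- MP. From $\varphi$ and $\varphi\Rightarrow\psi$ infer $\psi$.
- Gen$_K$. From $\varphi$ infer $K_i\varphi$.

The axioms T, 4, and 5 go with the conditions that each $\mathcal{K}_i$ be reflexive ($r$), transitive ($t$), and Euclidean ($e$), respectively. The last means that $t,u\in\mathcal{K}_i(s)$ implies $u\in\mathcal{K}_i(t)$.

## 3 The logic of knowledge of unawareness

The language $\mathcal{L}_n^{\forall,K,X,A}(\Phi,\mathcal{X})$ also has a countably infinite set $\mathcal{X}$ of propositional variables, and formulas $\forall x\varphi$ for $x\in\mathcal{X}$. A *sentence* is a formula with no free variables, so $\mathcal{L}_n^{K,X,A}(\Phi)$ is the set of quantifier-free sentences. We write $\varphi[x/\psi]$ for $\varphi$ with $\psi$ in place of the free occurrences of $x$. We call $\psi$ *substitutable* for $x$ in $\varphi$ if no free variable of $\psi$ becomes bound in the process.

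A *universal sentence* is a sentence of the form $\forall x\varphi$. Its *instances* are the sentences $\varphi[x/\psi]$ with $\psi\in\mathcal{L}_n^{K,X,A}(\Phi)$. If $\varphi$ is already a sentence, then it is the only instance of $\forall x\varphi$.

Each $\mathcal{A}_i(s)$ is now an arbitrary set of sentences. Truth for sentences is given by the clauses of Section 2 and

$$(M,s)\models\forall x\varphi\quad\text{iff}\quad(M,s)\models\beta\text{ for every instance }\beta\text{ of }\forall x\varphi.$$

By induction on the number of quantifiers, and then on length, exactly one relation between the states of $M$ and sentences satisfies these clauses.

A *valuation* is a function $\mathcal{V}:\mathcal{X}\to\mathcal{L}_n^{K,X,A}(\Phi)$. Let $\varphi^{\mathcal{V}}$ be the sentence obtained by substituting $\mathcal{V}(y)$ for each free variable $y$ of $\varphi$, and write $(M,s,\mathcal{V})\models\varphi$ if $(M,s)\models\varphi^{\mathcal{V}}$. The instances of $(\forall x\varphi)^{\mathcal{V}}$ are the sentences $\varphi^{\mathcal{V}'}$ such that $\mathcal{V}'$ agrees with $\mathcal{V}$ except possibly at $x$. Hence this is the semantics of HR.

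For $C\subseteq\{r,t,e\}$, let $\mathcal{M}_n^{\forall,C}(\Phi,\mathcal{X})$ consist of the structures whose relations satisfy the conditions in $C$. A formula is *valid* in this class if it is true at all states of all its structures, under all valuations.

## 4 Axiomatization

The HR system $\mathbf{K}_n^\forall$ consists of Prop, K, A0, MP, Gen$_K$, and the following axioms and rule, which HR adapted from Fine [1970].

- $1_\forall$. $\forall x\varphi\Rightarrow\varphi[x/\psi]$, for $\psi$ quantifier-free and substitutable for $x$ in $\varphi$.
- K$_\forall$. $\forall x(\varphi\Rightarrow\psi)\Rightarrow(\forall x\varphi\Rightarrow\forall x\psi)$.
- N$_\forall$. $\varphi\Rightarrow\forall x\varphi$, for $x$ not free in $\varphi$.
- Barcan. $\forall xK_i\varphi\Rightarrow K_i\forall x\varphi$.
- Gen$_\forall$. From $\varphi$ infer $\forall x\varphi$.

**Theorem 4.1** (HR): *Suppose that $\Phi$ is countably infinite, $\mathcal{C}\subseteq\{\mathrm{T},4,5\}$, and $C\subseteq\{r,t,e\}$ is the matching set of conditions. A formula of $\mathcal{L}_n^{\forall,K,X,A}(\Phi,\mathcal{X})$ is provable in $\mathbf{K}_n^\forall\cup\mathcal{C}$ iff it is valid in $\mathcal{M}_n^{\forall,C}(\Phi,\mathcal{X})$.*

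**Proof:** Soundness is a direct check. For completeness, we take the maximal theories as states, and show that a sentence belongs to a theory iff it belongs to all states containing that theory. Applied to the theory $\{\varphi:K_i\varphi\in s\}$, this says that membership in states obeys the truth clause for $K_i$. Applied to the theory of provable sentences, it says that every unprovable sentence fails at some state. The appendix gives all the steps. ∎

That $\Phi$ is infinite is used only to show that the provable sentences form a theory (Lemma A.1). If we add the infinitary rule that infers a universal sentence from all its instances, that lemma holds by definition. The same proof thus shows that the extended system is sound and complete when $\Phi$ is finite and nonempty.

## 5 Complexity

HR also determine the complexity of validity. Their reduction, like that of Kripke [1962], represents a binary predicate by means of a modal operator, and uses a state for each pair of individuals. Since awareness is syntactic, we can store the whole predicate in one awareness set.

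**Theorem 5.1** (HR): *Suppose that $\Phi$ is countably infinite. For all $n\ge1$ and $C\subseteq\{r,t,e\}$, the set of formulas valid in $\mathcal{M}_n^{\forall,C}(\Phi,\mathcal{X})$ is r.e.-complete.*

**Proof:** The set is r.e. by Theorem 4.1. For hardness, consider first-order sentences without equality whose only nonlogical symbol is a binary predicate $R$. We use two classical facts: validity for these sentences is r.e.-complete, and each satisfiable one has a countably infinite model (see [Börger, Grädel, and Gurevich 1997]).

Take $\mathcal{X}$ as the set of first-order variables, and obtain $\varphi^*$ from $\varphi$ by replacing each atom $R(x,y)$ by $A_1(x\wedge y)$. Given a state $s$ of a structure $M$, let $N_{M,s}$ be the first-order structure with domain $D=\mathcal{L}_n^{K,X,A}(\Phi)$ in which $R$ is interpreted as

$$\{(\psi,\chi)\in D\times D:\psi\wedge\chi\in\mathcal{A}_1(s)\}.$$

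By induction on $\varphi$, we have $(M,s,\mathcal{V})\models\varphi^*$ iff $(N_{M,s},\mathcal{V})\models\varphi$.

Every binary relation on $D$ arises in this way, since the formula $\psi\wedge\chi$ determines the pair $(\psi,\chi)$. Indeed, it arises from a one-state structure with $\mathcal{K}_i=\{(s,s)\}$ for all $i$, and such a structure lies in all the classes considered. Hence $\varphi^*$ is valid iff $\varphi$ holds in all first-order structures with domain $D$. As $D$ is countably infinite, this is so iff $\varphi$ is valid. ∎

## 6 Conclusion

Completeness for the HR logic comes down to one closure property of sets of sentences. Generalization gives it to the provable sentences, the quantifier axioms preserve it under hypotheses, and the Barcan axiom preserves it under knowledge. It then supplies every witness that the canonical structure needs. We have not reconsidered the HR results on the fragment without awareness, to which the reduction of Section 5 does not apply.

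## A Proof of Theorem 4.1

**Theorem 4.1:** *Suppose that $\Phi$ is countably infinite, $\mathcal{C}\subseteq\{\mathrm{T},4,5\}$, and $C\subseteq\{r,t,e\}$ is the matching set of conditions. A formula of $\mathcal{L}_n^{\forall,K,X,A}(\Phi,\mathcal{X})$ is provable in $\mathbf{K}_n^\forall\cup\mathcal{C}$ iff it is valid in $\mathcal{M}_n^{\forall,C}(\Phi,\mathcal{X})$.*

**Proof:** Write $\vdash\varphi$ if $\varphi$ is provable in $\mathbf{K}_n^\forall\cup\mathcal{C}$.

For soundness, note that applying a valuation to an axiom gives a sentence that is an axiom of the same kind. (For $1_\forall$, this uses substitutability.) For sentences, $1_\forall$, K$_\forall$, and N$_\forall$ are immediate from the clause for $\forall$. Both sides of Barcan say that every instance of $\forall x\varphi$ holds at every state in $\mathcal{K}_i(s)$. The other axioms, MP, and Gen$_K$ are sound exactly as in the propositional case. Gen$_\forall$ preserves validity because each instance of $(\forall x\varphi)^{\mathcal{V}}$ has the form $\varphi^{\mathcal{V}'}$.

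For completeness, call a set of sentences a *theory* if

(a) it contains all provable sentences;

(b) it is closed under MP; and

(c) it contains a universal sentence whenever it contains all its instances.

By (a) and (b), theories are closed under propositional reasoning. A theory is *maximal* if it contains exactly one of $\varphi$ and $\neg\varphi$ for each sentence $\varphi$.

**Lemma A.1:** *The provable sentences form a theory.*

**Proof:** Only (c) needs an argument. Suppose that all instances of $\forall x\varphi$ are provable, and choose $q\in\Phi$ not occurring in $\varphi$. In a derivation of $\varphi[x/q]$, replace $q$ everywhere by a variable $z\ne x$ that does not occur in the derivation. Since $z$ is never quantified, this commutes with the substitution in $1_\forall$ and preserves the side conditions of $1_\forall$ and N$_\forall$. The result is thus a derivation of $\varphi[x/z]$. Now Gen$_\forall$ gives $\vdash\forall z\,\varphi[x/z]$. Substituting $x$ for $z$ by $1_\forall$ gives $\vdash\varphi$, and Gen$_\forall$ gives $\vdash\forall x\varphi$. ∎

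If $\Gamma$ is a set of sentences and $\gamma$ is a sentence, let

$$\Gamma/K_i=\{\varphi:K_i\varphi\in\Gamma\},\qquad\Gamma+\gamma=\{\varphi:(\gamma\Rightarrow\varphi)\in\Gamma\}.$$

**Lemma A.2:** *If $\Gamma$ is a theory, so are $\Gamma/K_i$ and $\Gamma+\gamma$.*

**Proof:** Both sets have the form $\{\varphi:\Box\varphi\in\Gamma\}$, where $\Box\varphi$ stands for $K_i\varphi$ or for $\gamma\Rightarrow\varphi$. In either case,

$$\vdash\varphi\text{ implies }\vdash\Box\varphi,\qquad\vdash(\Box\varphi\wedge\Box(\varphi\Rightarrow\psi))\Rightarrow\Box\psi,\qquad\vdash\forall x\Box\varphi\Rightarrow\Box\forall x\varphi.$$

For $K_i$, these are Gen$_K$, K, and Barcan. For $\gamma$, the first two are propositional, and the third follows from K$_\forall$ and N$_\forall$. The first two facts give (a) and (b). For (c), suppose that $\Box\beta\in\Gamma$ for every instance $\beta$ of $\forall x\varphi$. These sentences $\Box\beta$ are the instances of $\forall x\Box\varphi$, so $\forall x\Box\varphi\in\Gamma$. By the third fact, $\Box\forall x\varphi\in\Gamma$. ∎

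By propositional reasoning, if $\Gamma$ is a theory and $\beta$ is a sentence not in $\Gamma$, then

$$\Gamma+\neg\beta\text{ includes }\Gamma\cup\{\neg\beta\}\text{ and omits }\beta.\tag{1}$$

The second part holds because $(\neg\beta\Rightarrow\beta)\Rightarrow\beta$ is a tautology.

**Lemma A.3:** *If a theory $\Gamma$ omits a sentence $\varphi$, then some maximal theory includes $\Gamma$ and omits $\varphi$.*

**Proof:** List the universal sentences as $\alpha_0,\alpha_1,\ldots$, and let $\Gamma_0=\Gamma+\neg\varphi$. If $\alpha_k\in\Gamma_k$, let $\Gamma_{k+1}=\Gamma_k$. Otherwise, by (c), $\alpha_k$ has an instance $\beta\notin\Gamma_k$; let $\Gamma_{k+1}=\Gamma_k+\neg\beta$.

By Lemma A.2 and (1), this is an increasing sequence of theories, each of which omits some sentence. So none of them contains a sentence together with its negation. Their union $\Delta$ inherits this property, as well as (a) and (b). By construction,

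$$\Delta\text{ contains each universal sentence or the negation of one of its instances.}\tag{2}$$

It follows that $\Delta$ satisfies (c). Given a sentence $\psi$, apply (2) to $\forall x\psi$, whose only instance is $\psi$. Either $\neg\psi\in\Delta$, or $\forall x\psi\in\Delta$, in which case $\psi\in\Delta$ by $1_\forall$. Thus, $\Delta$ is a maximal theory that includes $\Gamma\cup\{\neg\varphi\}$. ∎

Now let $\varphi$ be an unprovable sentence. By Lemmas A.1 and A.3, some maximal theory $s_0$ omits $\varphi$. Let $M^c$ be the structure whose states are the maximal theories, with

- $\pi(s,p)=\mathbf{true}$ iff $p\in s$;
- $t\in\mathcal{K}_i(s)$ iff $s/K_i\subseteq t$;
- $\mathcal{A}_i(s)=\{\psi:A_i\psi\in s\}$.

We claim that $(M^c,s)\models\psi$ iff $\psi\in s$, for all states $s$ and sentences $\psi$. Since only one relation satisfies the truth clauses, it suffices to check that membership does. The clauses for $p$ and $A_i$ hold by definition, those for $\neg$ and $\wedge$ by maximality and propositional reasoning, and that for $\forall$ by $1_\forall$ and (c). Since $s/K_i$ is a theory by Lemma A.2, Lemma A.3 gives

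$$K_i\psi\in s\quad\text{iff}\quad\psi\in s/K_i\quad\text{iff}\quad\psi\in t\text{ for all }t\in\mathcal{K}_i(s),$$

which is the clause for $K_i$. The clause for $X_i$ now follows from A0. This proves the claim, so $(M^c,s_0)\not\models\varphi$.

Next, we check that $M^c$ satisfies the conditions in $C$.

- If $\mathrm{T}\in\mathcal{C}$, then $s/K_i\subseteq s$, so $\mathcal{K}_i$ is reflexive.
- If $4\in\mathcal{C}$, let $t\in\mathcal{K}_i(s)$ and $u\in\mathcal{K}_i(t)$. From $K_i\psi\in s$ we get $K_iK_i\psi\in s$, then $K_i\psi\in t$, then $\psi\in u$. So $u\in\mathcal{K}_i(s)$.
- If $5\in\mathcal{C}$, let $t,u\in\mathcal{K}_i(s)$. From $\psi\notin u$ we get $\neg K_i\psi\in s$, then $K_i\neg K_i\psi\in s$, then $K_i\psi\notin t$. So $u\in\mathcal{K}_i(t)$.

Hence $\varphi$ is not valid in $\mathcal{M}_n^{\forall,C}(\Phi,\mathcal{X})$, and we have shown that every valid sentence is provable. Finally, if $\varphi$ is a valid formula with free variables $x_1,\ldots,x_k$, then $\forall x_1\ldots\forall x_k\varphi$ is a valid sentence, and so is provable. Using $1_\forall$ to substitute each $x_j$ for itself, we obtain $\vdash\varphi$. ∎

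## References

Balbiani, P., A. Baltag, H. van Ditmarsch, A. Herzig, T. Hoshi, and T. de Lima (2008). 'Knowable' as 'known after an announcement'. *Review of Symbolic Logic 1*(3), 305–334.

Balbiani, P. and H. van Ditmarsch (2014). A simple proof of the completeness of APAL. arXiv:1409.2612.

Börger, E., E. Grädel, and Y. Gurevich (1997). *The Classical Decision Problem*. Springer.

Fagin, R. and J. Y. Halpern (1988). Belief, awareness, and limited reasoning. *Artificial Intelligence 34*, 39–76.

Fine, K. (1970). Propositional quantifiers in modal logic. *Theoria 36*, 336–346.

Goldblatt, R. (1982). *Axiomatising the Logic of Computer Programming*. Lecture Notes in Computer Science 130. Springer.

Halpern, J. Y. and L. C. Rêgo (2006). Reasoning about knowledge of unawareness. arXiv:cs/0603020. Our comparisons refer to this version. A revised version appears in *Games and Economic Behavior 67* (2009), 503–525.

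Halpern, J. Y. and L. C. Rêgo (2009). Reasoning about knowledge of unawareness revisited. arXiv:0906.4321.

Henkin, L. (1957). A generalization of the concept of ω-completeness. *Journal of Symbolic Logic 22*, 1–14.

Kripke, S. (1962). The undecidability of monadic modal quantification theory. *Zeitschrift für mathematische Logik und Grundlagen der Mathematik 8*, 113–116.

Rasiowa, H. and R. Sikorski (1950). A proof of the completeness theorem of Gödel. *Fundamenta Mathematicae 37*, 193–200.

Tanaka, Y. and H. Ono (2000). The Rasiowa–Sikorski lemma and Kripke completeness of predicate and infinitary modal logics. In *Advances in Modal Logic*, Volume 2. CSLI Publications.

Thomason, R. H. (1970). Some completeness results for modal predicate calculi. In K. Lambert (Ed.), *Philosophical Problems in Logic*. Reidel.
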